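\documentclass[reprint,amsmath,amssymb,aps,pra]{revtex4-2}
\usepackage{tikz}
\usepackage{hyperref}

\begin{document}

\title{Recessed-Core Niobium Superconducting Resonators: Exponentially Small Oxide Loss and Insensitivity to Niobium Ageing via Sidewall Screening}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Capping a niobium film protects its top surface from oxidation, but patterning exposes the sidewalls, where the electric field of a coplanar resonator is strongest. We propose to screen the sidewall oxide from the field. The Nb is deposited between two layers of another superconductor, such as tantalum, and is etched back laterally so that its oxide lies at depth $d$ in a metal slot of height $h$.

We prove, within quasi-static theory, that the participation of the Nb oxide is at most $e^{-2\pi d/h}$ for any layout and any thickness, shape or permittivity of that oxide. For the waveguide dimensions of recently measured Ta-capped resonators the bound improves to $0.01\,e^{-2\pi d/h}$. We also prove that a flush, untrenched line of the same dimensions retains a participation of at least $7.4\times10^{-6}$ under a perfect thin cap, for a 5~nm oxide of permittivity 10. A recess $d=3h$ therefore lowers the Nb-oxide loss more than $10^{5}$-fold. With published oxide parameters, the quality factor allowed by this channel rises from at most $1.4\times10^{7}$ to more than $10^{12}$. At typical loss levels the total dielectric loss then stays within 1.4\% of that of a perfectly sealed device, however the oxide in the recess ages. These results are theoretical. No device was made, and other loss channels still limit the internal quality factor.
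\end{abstract}

\maketitle

\section{Introduction}

Coplanar waveguide (CPW) resonators are used both to read out superconducting qubits and to test the materials from which qubits are made. At millikelvin temperatures and single-photon power, much of their loss comes from two-level systems (TLS) in nanometer-thick surface dielectrics~\cite{Gao,Muller}. Each dielectric contributes its loss tangent multiplied by its participation, which is the fraction of the electric energy that it stores.

In niobium devices the native metal oxide is a leading contributor~\cite{Verjauw,Altoe}. Verjauw \textit{et al.}~\cite{Verjauw} found a thickness of 5~nm and a loss tangent of $9.9\times10^{-3}$, assuming a relative permittivity of 10. Removing the surface oxides raised their single-photon quality factor to $7\times10^{6}$, but regrowth nearly doubled the loss within ten hours. Sealing the chip quickly after etching delays this degradation until the package is opened~\cite{Zhang}.

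A metal cap deposited before the film meets air gives more lasting protection. Bal \textit{et al.}~\cite{Bal} obtained two- to fivefold longer qubit lifetimes in this way. Alkhazaleh \textit{et al.}~\cite{Alkhazaleh} applied a Ta cap to wet-etched Nb resonators on silicon and reached internal quality factors $Q_i$ of up to $2.4\times10^{6}$. The TLS-limited quality factor $Q_{\rm TLS}$ rose from $2.3\times10^{6}$ for bare Nb to between $4\times10^{6}$ and $10^{7}$, and fell to a mean of $3.5\times10^{6}$ after six months. The best Ta-on-Si devices, by comparison, have total quality factors above $10^{7}$~\cite{Bland}.

A cap does not cover the sidewalls created by etching. Chang \textit{et al.}~\cite{Chang} found no gain from capping Ta with noble metals, and their simulations placed more than 90\% of the metal--air participation in the sidewall oxide. Yaker and Dirnegger~\cite{Yaker} obtain a sidewall share of 40--50\% when the corners are excluded. The corner where metal, substrate and air meet is particularly important~\cite{Wenner}, and the usual thin-layer formulas are unreliable there~\cite{Yaker,Lahtinen}.

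Two kinds of remedy have been pursued. Chemical approaches aim to remove or bury the oxide, through additive fabrication~\cite{Chang}, damascene processing~\cite{Bhatia}, etching followed by \textit{in situ} coating~\cite{ALD}, or conversion to a Pt--Nb alloy at $750\,^\circ$C~\cite{Chattaraj}. Geometric approaches weaken the field at the edge. In the simulations of Wenner \textit{et al.}~\cite{Wenner}, a $2\,\mu$m trench lowers the combined metal--air and corner participation from 714 to 50~ppm, a factor of 14. The profile of the silicon at the foot of a Ta wall changes the metal--air participation by a factor of 3.5~\cite{Undercut}.

The present work shows that a geometric remedy can make the Nb-oxide loss exponentially small, with no oxide removal and no deposition after patterning. We place the Nb between two superconducting screens and recess it laterally. We derive an upper bound on the oxide participation of this structure, a lower bound for a film that is only capped, and a bound on how much Nb ageing can change the total dielectric loss. None of these bounds uses the thin-layer approximation.

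The physical mechanism is the familiar decay of a field in a waveguide below cutoff, and shielding of triple junctions is standard in high-voltage design~\cite{Miller}. Our decay estimate adapts the energy method of Toupin and Knowles~\cite{Toupin,Knowles}, with an exponential weight as used by Agmon~\cite{Agmon}. The capacitance estimates use the level-line and transplantation methods of P\'olya, Szeg\H{o} and Schiffer~\cite{PolyaSzego,PolyaSchiffer}. An approximate relation between participation and the sensitivity of capacitance to edge position is developed in Ref.~\cite{Yaker}. To our knowledge, the recessed-core electrode and the three bounds for it and its capped counterpart are new.

\section{Resonator Design and Electromagnetic Modeling}
\label{sec:model}

We use the quasi-static model on which participation analysis is based~\cite{Wenner}. The conductors are equipotentials, and the relative permittivity $\varepsilon\ge1$ is a bounded function of position. We set $\varepsilon_0=1$ and apply unit voltage. With
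\begin{equation}
\langle v,w\rangle=\int\varepsilon\,\nabla v\cdot\nabla w,\qquad \|v\|^2=\langle v,v\rangle,
\end{equation}
the potential $u$ minimizes $\|u\|^2$ among functions with the prescribed conductor potentials. The minimum is the capacitance $C$, taken per unit length for a uniform line. The participation of a region $R$ and the total dielectric loss are
\begin{equation}
p_R=\frac1C\int_R\varepsilon|\nabla u|^2,\qquad
\Lambda=\frac1C\int\tan\delta\;\varepsilon|\nabla u|^2 .
\label{eq:loss}
\end{equation}
We take $\tan\delta$ at its unsaturated value. Since drive power only saturates the TLS, upper bounds on $\Lambda$ hold at all powers.

If $\psi$ vanishes on every conductor, minimality gives
\begin{equation}
\langle u,\psi\rangle=0,\qquad \|u-\psi\|^2=C+\|\psi\|^2 .
\label{eq:orth}
\end{equation}
In particular, if metal is added to the conductors, the new potential $u'$ and capacitance $C'$ satisfy
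\begin{equation}
\|u'-u\|^2=C'-C .
\label{eq:add}
\end{equation}

\begin{figure}[t]
\centering
\begin{tikzpicture}[font=\footnotesize]
\fill[gray!20] (0,-0.45) rectangle (3.2,0);
\fill[blue!20] (0,0) rectangle (2.0,1.5);
\fill[orange!80] (0,1.5) rectangle (2.0,1.55);
\fill[red!70] (2.0,0) rectangle (2.2,1.5);
\node at (1.0,0.75) {Nb};
\node at (1.6,-0.23) {Si};
\node at (0.2,1.85) {(a)};
\draw[<->] (2.55,0)--(2.55,1.5) node[midway,right] {$t$};
\begin{scope}[xshift=3.8cm]
\fill[gray!20] (0,-0.45) rectangle (4.2,0);
\fill[orange!80] (0,0) rectangle (3.4,0.28);
\fill[orange!80] (0,1.22) rectangle (3.4,1.5);
\fill[blue!20] (0,0.28) rectangle (1.0,1.22);
\fill[red!70] (1.0,0.28) rectangle (1.2,1.22);
\node at (0.5,0.75) {Nb};
\node at (2.1,-0.23) {Si};
\node at (0.2,1.85) {(b)};
\draw[<->] (1.2,0.65)--(3.4,0.65) node[midway,above] {$d$};
\draw[<->] (3.65,0.28)--(3.65,1.22) node[midway,right] {$h$};
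\end{scope}
\end{tikzpicture}
\caption{Conductor edge, not to scale: (a) capped reference and (b) recessed core. The cap and screens are orange, and the Nb oxide is red.}
\label{fig:edge}
\end{figure}

Figure~\ref{fig:edge} shows the two edges that we compare. In the \emph{recessed-core} edge, each Nb layer lies between two superconducting screens that overhang it and form a slot. There may be one Nb layer or several. Let $\varrho$ be the in-plane distance from the mouth of a slot. We assume the following.
\begin{enumerate}
\item[(i)] Apart from its mouth, each slot is enclosed by the metal of a single conductor.
\item[(ii)] For $\varrho<d$, every vertical segment across the slot ends on metal at both ends and has length at most $h$. Along it, $\varepsilon$ does not increase from either end to the midpoint.
\item[(iii)] All Nb oxide lies at $\varrho\ge d$.
\end{enumerate}
Condition (ii) allows rough screens that carry their own native oxide. The mouth is placed where this condition begins to hold. Nothing is assumed about the shape or permittivity of the material at $\varrho\ge d$.

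For numerical values we take the CPW of Ref.~\cite{Alkhazaleh}. The center half-width is $a=7.5\,\mu$m, the grounds begin at $b=15\,\mu$m, the gap is $g=b-a$, and the film thickness is $t=185$~nm. The substrate $y<0$ has $\varepsilon_s=11.7$. All metal and oxide lie in the \emph{envelope}
\begin{equation}
0\le y\le t,\qquad |x|\le a\ \ \text{or}\ \ |x|\ge b,
\end{equation}
and the rest of the upper half-plane is vacuum. In the recessed line, the metal of the bottom screen reaches to within 10~nm of the envelope edges. Silicon interface layers are omitted in evaluating numerical constants.

Let $C(s)$ be the capacitance when the envelope is solid metal and each of its four walls is advanced by $s$ into the gap. Let $C_0(s)\le C(s)$ be the corresponding value at zero thickness. Conformal mapping gives~\cite{Simons}
\begin{equation}
C_0(s)=2(\varepsilon_s+1)\frac{K(k)}{K'(k)},\qquad k=\frac{a+s}{b-s},
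\end{equation}
where $K$ is the complete elliptic integral of the first kind and $K'(k)=K(\sqrt{1-k^2})$. At $s=0$ we have $K/K'=0.78170$, $K'^2=4.6506$ and $C_0(0)=19.855$. Legendre's relation gives $d(K/K')/dk=\pi/[2k(1-k^2)K'^2]$. Because $k(1-k^2)<0.385$ and $K'$ decreases, this derivative exceeds $0.877$ for $k\ge1/2$. It is below $0.902$ for $0.499\le k\le1/2$. Hence
\begin{equation}
\frac{C_0(0.35\,\mu{\rm m})}{C_0(0)}\ge1.0402,\qquad
\frac{C_0(-10\,{\rm nm})}{C_0(0)}\ge0.9988 .
\label{eq:thin}
\end{equation}

We also need an upper bound on the effect of the film thickness. The zero-thickness potential $u_0$ at $s=0$ has a field $E(x)$ in the gap given by~\cite{Simons}
\begin{align}
E^2&=\frac{b^2}{K'^2(x^2-a^2)(b^2-x^2)}\le\frac{A_1^2}{x-a}+\frac{A_2^2}{b-x},
\label{eq:field}\\
A_1^2&=\frac{b^2}{2aK'^2(b^2-a^2)},\qquad A_2^2=\frac{2a}{a+b}A_1^2 .\nonumber
\end{align}
The inequality follows from partial fractions. Define $U=u_0(x,y)$ for $y<0$, $U=u_0(x,0)$ for $0\le y\le t$, and $U=u_0(x,y-t)$ for $y>t$. For any $G$ with $G(0)=0$ and $G(1)=1$, the function $G(U)$ is a trial potential for $C(0)$. The flux through every level line $u_0=\xi$ equals $C_0(0)$, so
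\begin{equation}
C(0)\le\int_0^1G'(\xi)^2\,[C_0(0)+2tE]\,d\xi .
\end{equation}
Here $E$ is evaluated at the point of the gap where $u_0=\xi$. Choosing $G'\propto1/[C_0(0)+2tE]$ gives
\begin{equation}
C(0)\le\frac{C_0(0)}{1-J},\qquad J=\int_a^b\frac{\tau E^2\,dx}{1+\tau E},
\end{equation}
with $\tau=2t/C_0(0)$. The function $z/(1+\tau\sqrt z)$ is increasing and subadditive, so Eq.~\eqref{eq:field} yields
\begin{equation}
J\le2\tau\sum_{j=1,2}A_j^2\ln\!\left(1+\frac{\sqrt g}{\tau A_j}\right).
\end{equation}
We have $\tau=0.018635\,\mu$m, $A_1^2=0.019114\,\mu{\rm m}^{-1}$ and $A_2^2=0.012742\,\mu{\rm m}^{-1}$. The two logarithms are $6.970$ and $7.172$. Thus $J<0.0084$, and
\begin{equation}
C_0(0)\ge0.9916\,C(0).
\label{eq:thick}
\end{equation}

\section{Proposed Device Fabrication}

The structure requires two additions to the process of Ref.~\cite{Alkhazaleh}. A bottom screen is deposited before the Nb in the same vacuum cycle, and an isotropic etch that preferentially attacks Nb follows the pattern transfer. The recess is then self-aligned to every edge. Two stacks with a total thickness of 185~nm illustrate the dimensions. A trilayer with 30~nm screens and a 125~nm core reaches $d=3h$ at a recess of 375~nm. A laminate with four 20~nm screens and three 35~nm cores reaches it at 105~nm.

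Tantalum is the natural screen material. On unheated silicon it tends to grow in the $\beta$ phase, whose measured surface loss tangent is about twice that of $\alpha$-Ta~\cite{Joshi}. Rhenium~\cite{Wang} is a candidate for a screen that oxidizes less. A Nb seed under the bottom screen would violate condition (iii). We have not identified or tested an etch with the required selectivity, and the overhangs would also have to survive drying and cleaning.

\section{Proposed Measurement Protocol}

The predictions below can be tested on pieces of one wafer that differ only in the duration of the recess etch. Cross-sectional microscopy would give $d$ and $h$, and power-dependent transmission fits would give $Q_{\rm TLS}$ as in Ref.~\cite{Alkhazaleh}. Each chip would be measured when fresh and again after storage. Any dielectric drift at $d\ge3h$ that exceeds the bound in Eq.~\eqref{eq:age} must come from outside the recess or from a breach in a screen. The experiment would thus separate Nb sidewall ageing from ageing of the Ta and silicon surfaces.

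\section{Results and Discussion}

\textit{Oxide participation of the recessed core.}---Let $W(r)$ be the integral of $\varepsilon|\nabla u|^2$ over the part $\varrho\ge r$ of all slots, and put $q=\pi/h$. Under conditions (i) and (ii), in two or three dimensions,
\begin{equation}
W(r)\le W(0)\,e^{-2qr}\qquad(0\le r\le d).
\label{eq:decay}
\end{equation}

To prove this, let $w$ be the potential in a slot measured from that of the surrounding conductor. Take a vertical segment with $\varrho<d$ and split it at its midpoint. By (ii), the part of either half on which $\varepsilon>\lambda$ is empty or is an interval of length at most $h/2$ that starts on metal. Since $w=0$ on the metal, the one-dimensional Poincar\'e inequality gives $\int w_y^2\ge q^2\int w^2$ on that interval. Integrating over $\lambda>0$ and adding the two halves gives
\begin{equation}
q^2\int\varepsilon w^2\,dy\le\int\varepsilon w_y^2\,dy .
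\label{eq:poincare}
\end{equation}

Now let $\chi(\varrho)=e^{2q\min(\varrho,r)}-1$. By (i), the function $\chi w$, extended by zero outside the slots, is an admissible $\psi$ in Eq.~\eqref{eq:orth}. The gradient of $\varrho$ is horizontal and has length at most one. Writing $\nabla_\parallel$ for the in-plane gradient, we obtain
\begin{align}
\int\varepsilon\chi|\nabla w|^2&=-\int\varepsilon\chi'\,w\,\nabla\varrho\cdot\nabla w\nonumber\\
&\le\int\frac{\varepsilon\chi'}{2q}\left(q^2w^2+|\nabla_\parallel w|^2\right)\nonumber\\
&\le\int\frac{\varepsilon\chi'}{2q}|\nabla w|^2 .
\end{align}
The last step uses Eq.~\eqref{eq:poincare}, since $\chi'$ is constant on each vertical segment. For $\varrho<r$ we have $\chi'/2q=\chi+1$, and for $\varrho>r$ we have $\chi'=0$. The inequality therefore reduces to $(e^{2qr}-1)W(r)\le W(0)-W(r)$, which is Eq.~\eqref{eq:decay}.

By (iii), the participation of the Nb oxide obeys
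\begin{equation}
p_{\rm Nb}\le\beta\,e^{-2\pi d/h},\qquad \beta=W(0)/C .
\label{eq:main}
\end{equation}
Trivially $\beta\le1$ for any layout, including bends, open ends and qubit pads. For the CPW of Sec.~\ref{sec:model}, apply Eq.~\eqref{eq:add} with the whole envelope turned into metal. The new potential is constant in the slots, so $W(0)\le C(0)-C$. Removing metal and dielectric lowers the capacitance, so $C\ge C_0(-10\,{\rm nm})$. Equations~\eqref{eq:thin} and~\eqref{eq:thick} then give
\begin{equation}
\beta\le\frac{1}{0.9916\times0.9988}-1<0.01 .
\label{eq:beta}
\end{equation}
This value does not depend on the number of slots. It also shows that the recessed and solid lines differ in capacitance by less than 1\%.

The exponent in Eq.~\eqref{eq:decay} cannot be improved. Consider a straight vacuum slot with flat, oxide-free screens, closed by a flat oxide of thickness $t_o$ and permittivity $\varepsilon_o$. Its transverse sine modes, with wavenumbers $nq$, are orthogonal in energy. For mode $n$, put $S=\sinh nqt_o$ and $H=\varepsilon_o\cosh nqt_o$. The amplitude in the oxide is proportional to $\sinh nq(d+t_o-\varrho)$, and matching at $\varrho=d$ gives
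\begin{equation}
f(\varrho)=S\cosh nq(d-\varrho)+H\sinh nq(d-\varrho)
\end{equation}
in the vacuum. There the energy beyond $\varrho$ is proportional to $-ff'$. With $z=nqd$, the fraction of the slot energy stored in the oxide is
\begin{equation}
\frac{SH}{(S\cosh z+H\sinh z)(S\sinh z+H\cosh z)} .
\end{equation}
For $n=1$ and large $d$ this is asymptotic to $4SHe^{-2qd}/(S+H)^2$, which attains the exponent. For every $n$ it is at most $2\tanh(nqt_o)/(\varepsilon_o\sinh2nqd)$. Since $\tanh nv\le nv$ and $\sinh nv\ge n\sinh v$ for $v\ge0$, this special case obeys
\begin{equation}
p_{\rm Nb}\le\frac{2\pi t_o}{\varepsilon_oh}\,\frac{\beta}{\sinh(2\pi d/h)} .
\label{eq:flat}
\end{equation}

\textit{Comparison with a capped reference.}---The reference of Fig.~\ref{fig:edge}(a) has an oxide-free cap of negligible thickness, vertical walls and no trench. Each metal wall is set back by $t_o\le20$~nm from the envelope, and the space so left is filled with oxide of permittivity $\varepsilon_o\ge1$. We show that the participation of this oxide satisfies
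\begin{equation}
p_{\rm cap}\ge\frac{0.060\,(t_o/1\,\mu{\rm m})}{\varepsilon_o+30.1}.
\label{eq:floor}
\end{equation}
Let $u$ and $C$ now refer to the reference, and let $D$ be the integral of $|\nabla u|^2$ over the four oxide strips, so that $p_{\rm cap}=\varepsilon_oD/C$. Put $\Delta=C(0)-C(-t_o)$. The derivation has three steps.

First, we bound the capacitance gained by turning the oxide into metal. Let $v$ and $v_1$ be the potentials when the oxide is replaced by metal and by vacuum, respectively, and let $\zeta=v_1-v$. With vacuum in the strips, Eqs.~\eqref{eq:orth} and~\eqref{eq:add} give $\|\zeta\|^2=\Delta$ and $\langle v,\zeta\rangle=-\Delta$. Restoring the oxide leaves $\|v\|^2$ and $\langle v,\zeta\rangle$ unchanged, because $\nabla v=0$ in the strips. It multiplies $\|\zeta\|^2$ by at most $\varepsilon_o$. The trial potential $v+\zeta/\varepsilon_o$ therefore gives
\begin{equation}
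C(0)-C\ge\Delta/\varepsilon_o .
\label{eq:step1}
\end{equation}

Second, we bound the same difference from above in terms of $D$. In each strip let $w$ be the potential measured from the adjacent wall, and let $r$ be the distance from that wall. Reflect $w$ evenly across $r=t_o$. The result vanishes at $r=0$ and $r=2t_o$, so its $L^2$ norm is at most $2t_o/\pi$ times that of its gradient. Next reflect it evenly across $y=0$ and $y=t$, and multiply each reflected copy by a linear cutoff that falls from one to zero over the distance $t$. By the triangle inequality, the cutoff increases the Dirichlet integral by at most the factor $\kappa=(1+2t_o/\pi t)^2$.

Call the resulting function $\psi$, and set it to zero elsewhere. It vanishes on the metal. Adding the contributions of the oxide, the vacuum beside it, the substrate below and the vacuum above gives
\begin{equation}
\|\psi\|^2\le[\varepsilon_o+1+2\kappa(\varepsilon_s+1)]D\le(\varepsilon_o+30.1)D .
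\end{equation}
The function $u-\psi$ is constant on each conductor together with its oxide, so it is a trial potential for $C(0)$. Equation~\eqref{eq:orth} gives $C(0)-C\le\|\psi\|^2$. Combining this with Eq.~\eqref{eq:step1} and $C\le C(0)$ yields
\begin{equation}
p_{\rm cap}\ge\frac{\Delta/C(0)}{\varepsilon_o+30.1}.
\label{eq:step2}
\end{equation}

Third, we bound $\Delta$. Stretch $v$ horizontally by $\alpha_1=1+s/a$ in the region $|x|<a$ and by $\alpha_2=1-2s/g$ in the regions $a<|x|<b$, and translate the outer regions. This produces a trial potential for $C(s)$. Let $X_j$ and $Y_j$ be the integrals of $\varepsilon v_x^2$ and $\varepsilon v_y^2$ over the region stretched by $\alpha_j$. The stretch changes their sum to
\begin{equation*}
\frac{X_j}{\alpha_j}+\alpha_jY_j=X_j+Y_j+(\alpha_j-1)(Y_j-X_j)+\frac{(\alpha_j-1)^2}{\alpha_j}X_j .
\end{equation*}
Since $X_1+X_2\le C(0)$, there is a constant $\Phi$, independent of $s$, such that
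\begin{equation}
\frac{C(s)}{C(0)}\le1+s\Phi+\frac{4s^2}{g(g-2s)} .
\label{eq:stretch}
\end{equation}
We have used that $a=g$, so that $(\alpha_2-1)^2/\alpha_2$ is the larger remainder for $-a/2\le s<g/2$.

At $s=0.35\,\mu$m, Eqs.~\eqref{eq:thin} and~\eqref{eq:thick} show that the left side is at least $1.0402\times0.9916>1.03146$. The last term is below $0.00961$, so $\Phi>0.0624\,\mu{\rm m}^{-1}$. At $s=-t_o$ the last term is below $0.0015\,(t_o/1\,\mu{\rm m})$. Equation~\eqref{eq:stretch} then gives $\Delta/C(0)\ge0.060\,(t_o/1\,\mu{\rm m})$, and Eq.~\eqref{eq:floor} follows from Eq.~\eqref{eq:step2}.

With the oxide parameters of Ref.~\cite{Verjauw}, $t_o=5$~nm and $\varepsilon_o=10$, we obtain $p_{\rm cap}\ge7.4\times10^{-6}$. For $\tan\delta=9.9\times10^{-3}$, the sidewall alone then limits the low-power quality factor of the reference to at most $1.4\times10^{7}$. The resonators of Ref.~\cite{Alkhazaleh} have a thicker cap and wet-etched walls, so the reference is an idealization of them. Their reported $Q_{\rm TLS}$ values do lie below this limit.

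Table~\ref{tab:bounds} compares the two edges. The guaranteed reduction is already 210 at $d=2h$, well above the factor of 14 simulated for deep trenching of a narrower line~\cite{Wenner}. Each further recess by $h$ multiplies it by $e^{2\pi}\approx535$. Equation~\eqref{eq:flat} shows that these figures can be conservative. For the flat trilayer with $h=125$~nm it gives $p_{\rm Nb}\le1.8\times10^{-9}$ at $d=2h$, a reduction by more than 4000.

\begin{table}[t]
\caption{Analytical bounds for the CPW of Sec.~\ref{sec:model}. $Q_{\rm Nb}=1/(p\tan\delta)$ counts only the Nb oxide, with $\tan\delta=9.9\times10^{-3}$. The capped row assumes $t_o=5$~nm and $\varepsilon_o=10$. The participation bounds in the other rows hold for any oxide.}
\label{tab:bounds}
\begin{ruledtabular}
\begin{tabular}{lccc}
Edge & Participation & Reduction & $Q_{\rm Nb}$\\
\hline
Capped & $\ge7.4\times10^{-6}$ & --- & $\le1.4\times10^{7}$\\
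$d=2h$ & $\le3.5\times10^{-8}$ & $\ge210$ & $\ge2.8\times10^{9}$\\
$d=2.5h$ & $\le1.6\times10^{-9}$ & $\ge4600$ & $\ge6.3\times10^{10}$\\
$d=3h$ & $\le6.6\times10^{-11}$ & $\ge1.1\times10^{5}$ & $\ge1.5\times10^{12}$\\
\end{tabular}
\end{ruledtabular}
\end{table}

\textit{Stability against Nb ageing.}---A growing oxide could also change the loss indirectly, by redistributing the field over other dielectrics. To bound this effect, define the \emph{sealed} device by replacing everything at $\varrho\ge d$ with oxide-free metal. Its potential $u_*$, capacitance $C_*$ and loss $\Lambda_*$ do not depend on the state of the Nb. Let $T$ be the largest loss tangent in the real device, and suppose $d\ge h/\pi$. With $\eta=\beta\,e^{2-2\pi d/h}$, we have
\begin{gather}
C\le C_*\le(1+\eta)C,\label{eq:cap}\\
\sqrt{\Lambda_*}-\sqrt{T\eta}\le\sqrt\Lambda\le\sqrt{(1+\eta)\Lambda_*}+\sqrt{T\eta}.
\label{eq:age}
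\end{gather}

For the proof, let $\theta(\varrho)$ rise linearly from zero at $\varrho=d-1/q$ to one at $\varrho=d$, and be constant outside this interval. Then $u-\theta w$ is a trial potential for the sealed device, and Eq.~\eqref{eq:orth} gives $C_*-C\le\|\theta w\|^2$. Expanding the gradient gives
\begin{equation}
\|\theta w\|^2=\langle u,\theta^2w\rangle+\int\varepsilon w^2|\nabla\theta|^2 .
\end{equation}
The first term vanishes by Eq.~\eqref{eq:orth}. In the second, $|\nabla\theta|\le q$, so Eq.~\eqref{eq:poincare} bounds it by $W(d-1/q)$. By Eq.~\eqref{eq:decay} this is at most $\eta C$. Together with Eq.~\eqref{eq:add}, this proves Eq.~\eqref{eq:cap} and $\|u_*-u\|^2\le\eta C$.

The triangle inequality for the seminorm $(\int\tan\delta\,\varepsilon|\nabla\,\cdot\,|^2)^{1/2}$ now gives
\begin{equation}
\left|\sqrt{C\Lambda}-\sqrt{C_*\Lambda_*}\right|\le\sqrt T\,\|u_*-u\|\le\sqrt{T\eta C}.
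\end{equation}
Dividing by $\sqrt C$ and using Eq.~\eqref{eq:cap} proves Eq.~\eqref{eq:age}.

At $d=3h$, Eq.~\eqref{eq:beta} gives $\eta<4.82\times10^{-10}$. Take $T\le10^{-2}$ and $\Lambda_*\ge10^{-7}$, the latter being about the lowest TLS loss in Ref.~\cite{Alkhazaleh}. The total dielectric loss then lies within 1.4\% of $\Lambda_*$ for every state of the oxide that satisfies (iii). The capacitive contribution of Nb ageing to the frequency drift is at most $\eta/2$ in relative terms, or 1.5~Hz at 6~GHz. In the capped reference, by contrast, the floor in Eq.~\eqref{eq:floor} rises in proportion to the oxide thickness.

\textit{Remaining loss channels.}---The recess does not screen the metal--substrate and substrate--air interfaces, the outer surfaces of the screens, or Nb under pinholes. It also exposes additional screen surface inside the slots. These contributions make up $\Lambda_*$, and we have not proved that $\Lambda_*$ is below the total loss of a given capped device. A net gain requires the Nb sidewall loss that is removed to exceed the loss that the screens add. If the screens do not oxidize, Eq.~\eqref{eq:main} covers all of the metal oxide, and the sidewall problem identified in Ref.~\cite{Chang} is removed within a subtractive process.

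Supercurrent still flows in the Nb, so conductor, vortex and magnetic losses are outside the analysis. The same is true of the weak inductive electric field along the line, which quasi-static theory omits. The last row of Table~\ref{tab:bounds} should therefore be read as showing that the electrostatic coupling to the oxide is negligible. Finally, a power-independent background accounts for 60--80\% of the loss in Ref.~\cite{Alkhazaleh}. Unless that background is also reduced, even complete removal of the TLS loss would raise $Q_i$ of those resonators by a factor of at most about 1.7.

\section{Conclusion}

A top cap leaves a sidewall participation that is bounded below in proportion to the oxide thickness. Recessing the Nb between two superconducting screens replaces this floor with an exponentially small ceiling, whose exponent $2\pi d/h$ is optimal and which does not depend on the properties of the oxide. At the dimensions of the Ta-capped resonators of Ref.~\cite{Alkhazaleh}, a recess of three slot heights reduces the Nb-oxide loss by more than five orders of magnitude relative to a perfect thin cap. It also confines the effect of Nb ageing on the total dielectric loss to the percent level.

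These statements are proved within the quasi-static model and do not constitute a measured improvement in $Q_i$. Realizing the gain requires a selective Nb etch, a low-loss interface between the bottom screen and the substrate, and a package with lower background loss.

\end{document}
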